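\documentclass[11pt]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\ii}{{\mathrm i}}
\newcommand{\n}{{(n)}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ee}{{\mathbf e}}
\newcommand{\oX}{\overline X}
\newcommand{\uX}{\underline X}
\newcommand{\oPi}{\overline\Pi}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}
\newcommand{\Oh}{{\mathrm O}}
\newcommand{\oh}{{\mathrm o}}
\newcommand{\eqd}{\overset{{\rm d}}{=}}
\newcommand{\convd}{\overset{{\rm d}}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\begin{document}
\title[Missed exceedances of a L\'evy process]{Missed exceedances of a L\'evy process on a dense grid:\\ Exact asymptotics without a scaling limit}
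\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A L\'evy process may cross a level $x>0$ in the unit time interval and yet be below it at all the times $i/n$. Bisewski and Ivanovs found the asymptotic probability of this event for processes having a small-time scaling limit of index $\alpha>1$. We remove both the scaling assumption and the restriction on the index. For every L\'evy process with absolutely continuous marginals we obtain exact asymptotics at almost every level, and at every level under a mild further condition which covers their class. With unbounded variation the answer is the density of the supremum times the truncated mean of the discretization error; the rate is $n^{-1}\log n$ for generalized hyperbolic processes. With bounded variation the rate is $n^{-1}$ and the constant has a non-local term. The main tool is a non-asymptotic inequality valid for all L\'evy processes. We also prove a conjecture of Bisewski and Ivanovs on the mean discretization error.
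\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Let $X=(X_t,t\geq 0)$ be a real L\'evy process with L\'evy measure $\Pi$, and put
\[M=\sup_{t\in[0,1]}X_t,\qquad M^\n=\max_{0\leq i\leq n}X_{i/n}.\]
We study the probability that an exceedance of the level $x>0$ is missed by the grid,
\[\Delta_n(x)=\p(M^\n\leq x<M),\]
as $n\to\infty$. This is the bias of the obvious Monte Carlo estimator of $\p(M>x)$, and also the gap between discrete and continuous monitoring of a barrier.

The most general result known to us is due to Bisewski and Ivanovs~\cite[Thm.~3]{BI}. They make the zooming-in assumption that
\begin{equation}\label{eq:zoom}
X_t/a_t\convd\widehat X_1\qquad\text{as }t\downarrow0
\end{equation}
for some $a_t>0$ and a non-zero L\'evy process $\widehat X$, which is then $1/\alpha$-self-similar with $\alpha\in(0,2]$. For $\alpha>1$ they prove that $M$ has a continuous density $f_M$ and that
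\begin{equation}\label{eq:BI}
\Delta_n(x)/a_{1/n}\to v f_M(x),\qquad v=-\zeta(1-1/\alpha)\,\e\widehat X_1^+.
\end{equation}
This leaves out the normal inverse Gaussian and other generalized hyperbolic processes, which have $\alpha=1$. It also leaves out all processes of bounded variation, such as the variance gamma process, and all processes without a scaling limit.

Here we assume only that $X_t$ has a density for each $t>0$. Our main result, Theorem~\ref{thm:main}, states that
\begin{equation}\label{eq:ubv}
\frac{\Delta_n(x)}{d_n}\to f_M(x),\qquad\text{where }d_n=\e\big[(M-M^\n)\wedge1\big],
\end{equation}
if $X$ has unbounded variation, and that
\begin{equation}\label{eq:bv}
2n\Delta_n(x)\to\gamma'_-f_M(x)+\int_0^\infty\p(x<M\leq x+y)\,\Pi(-\D y)
\end{equation}
if $X$ has bounded variation, where $\gamma'_-$ is the negative part of the linear drift. The convergence holds for almost every $x>0$. It holds for every $x>0$, locally uniformly, in a class containing the processes of~\eqref{eq:BI} and the generalized hyperbolic processes. We also find the order of $d_n$ for every process of unbounded variation, and its exact asymptotics when $\alpha=1$.

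The form of the answer can be understood as follows. The integral of $\Delta_n(x)$ over $x>0$ is $\e(M-M^\n)$, so the question is how this mass is spread over the levels. With unbounded variation the error is created by a short piece of the path around the supremum, and the mass is spread according to the law of $M$. With bounded variation the mass is only of order $1/n$. This is also the order of the probability that a macroscopic negative jump occurs between the passage over $x$ and the next grid point, which explains the integral in~\eqref{eq:bv}.

The difficulty is to pass from averages over $x$ to a single level. Our tool for this is the inequality
\begin{equation}\label{eq:intro_ineq}
\Delta_n(x)\leq 2\,\p(x<M\leq x+2R'+R''),
\end{equation}
where $R'$ and $R''$ are copies of the range of $X$ over $[0,1/n]$, independent of each other and of $M$. It holds for every L\'evy process, every $n$ and every $x>0$, and it can be restricted to any event determined at the time of first passage. It comes from a way of cutting a block of prescribed length out of a random walk, around its maximum, so that the block and what remains are independent random walks.

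{\it Paper structure}:
Section~\ref{sec:prelim} contains notation, the assumptions and examples. In Section~\ref{sec:cut} we describe the cutting procedure and prove~\eqref{eq:intro_ineq}. Section~\ref{sec:mean} deals with the mean discretization error, including the conjecture in~\cite[\S4.1.2]{BI}. The main theorem is stated and proved in Section~\ref{sec:main}. Three proofs on which it does not depend are postponed to Appendix~\ref{app}.

{\it Literature overview}:
The limit law of the rescaled error $M-M^\n$ was found in~\cite{AGP} for Brownian motion and in~\cite{Iva} under~\eqref{eq:zoom}. The asymptotics of $\Delta_n(x)$ go back to~\cite{BGK} for Brownian motion and to~\cite{DLbarrier} for jump-diffusions. Beyond~\eqref{eq:BI} we are aware only of bounds, see~\cite{GX} and~\cite[\S5.3]{BI}. The mean $\e(M-M^\n)$ is accessible through Spitzer's identity. It is studied in~\cite{DL}, and in~\cite{Chen} for several specific models including the normal inverse Gaussian and variance gamma processes. For Poisson observation times there are exact identities linking the discrete and continuous exit problems~\cite{AI}, and~\eqref{eq:intro_ineq} may be seen as a substitute for them on a regular grid.

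The cutting procedure runs backwards, and stops early, the classical rearrangement of increments in~\cite[\S XII.8]{Feller}. The combinatorics of a non-zero comparison level, which appears in its analysis, goes back to Brandt~\cite{Brandt}. Bertoin's continuous-time version~\cite{BerSplit} of that rearrangement was used in~\cite[Lem.~3]{BI} to bound $M-M^\n$ in law by the range over one grid step. What we add to that bound is independence from the rest of the path. From~\cite{BI} we also take the plan of applying the Markov property at a small time and treating early exceedances separately.

\section{Preliminaries and examples}\label{sec:prelim}
We write $\e e^{\ii\theta X_t}=e^{t\psi(\ii\theta)}$ and let $(\gamma,\sigma,\Pi)$ be the L\'evy triplet for the truncation $\ind{|y|<1}$. The tails of $\Pi$ are $\oPi_+(y)=\Pi(y,\infty)$, $\oPi_-(y)=\Pi(-\infty,-y)$ and $\oPi=\oPi_++\oPi_-$. Bounded and unbounded variation are abbreviated to b.v.\ and ub.v. In the b.v.\ case $\gamma'$ is the linear drift and $\gamma'_-=(-\gamma')\vee0$. We write $X\in\mathcal D_\alpha$ if~\eqref{eq:zoom} holds with index $\alpha$. In that case $a_t$ is regularly varying at $0$ with index $1/\alpha$, and for $\alpha=1$ the limit is either a Cauchy process with drift or a non-zero linear drift~\cite{Iva}.

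Let $\oX_t$ and $\uX_t$ be the running supremum and infimum, $R_t=\oX_t-\uX_t$ the range, $\tau_x=\inf\{t:X_t>x\}$, and $(\F_t)$ the usual filtration. For $L\geq1$, the process $X^L$ is obtained from $X$ by removing the jumps larger than $L$ in absolute value, and its functionals carry the superscript $L$. The fractional part of $t$ is $\{t\}$, and $C$ is a constant which may change from line to line.

Throughout, $h=1/n$. For a general horizon $T>0$ it is convenient to anchor the grid at the right endpoint:
\[G_T=\max\{X_{T-jh}:j=0,1,\ldots,\lfloor nT\rfloor\},\qquad D_T=\oX_T-G_T.\]
Thus $G_1=M^\n$ and $d_n=\e(D_1\wedge1)$.

\subsection{The range over one grid step}
By Pruitt's inequality~\cite{Pruitt} there is a finite function $\kappa$ on $(0,\infty)$, vanishing at infinity, such that
\begin{equation}\label{eq:pruitt}
\p(R_t>b)\leq t\kappa(b),\qquad t,b>0.
\end{equation}
Put $r_n=\e(R_h\wedge1)+h$. Then $r_n\to0$, and
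\begin{equation}\label{eq:rn}
r_n=\Oh(h)\ \text{ in the b.v.\ case},\qquad h=\oh(r_n)\ \text{ in the ub.v.\ case}.
\end{equation}
The first claim holds because $R_h$ is at most the total variation on $[0,h]$, which is a subordinator. For the second, note that $nr_n\geq\e\big[(R_1\vee1)^{-1}\sum_{i=1}^n|X_{ih}-X_{(i-1)h}|\big]$ and apply Fatou's lemma.

\subsection{Assumptions}
Sections~\ref{sec:cut} and~\ref{sec:mean} need no regularity of the marginals. In the main theorem we assume that
\begin{equation}\tag{AC}\label{AC}
X_t\text{ has a density }p_t\text{ for every }t>0.
\end{equation}
This holds if $\sigma>0$, or if $\Pi$ is infinite and absolutely continuous~\cite[Thm.~27.7]{Sato}. Under~\eqref{AC} the law of $\oX_T$ is absolutely continuous on $(0,\infty)$. Indeed, on the event $\{\oX_T>\oX_s\}$ it equals $X_s+\sup_{t\in[s,T]}(X_t-X_s)$, a sum of independent terms, and these events increase to $\{\oX_T>0\}$ as $s\downarrow0$.

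Let $\ee$ be a standard exponential variable independent of $X$. To treat every level we use the condition
\begin{equation}\tag{C}\label{C}
\begin{gathered}
\text{\eqref{AC} holds, $p_{t_0}$ is bounded for some $t_0\in(0,1)$, and}\\
\text{$\oX_\ee$ has a continuous density on $(0,\infty)$.}
\end{gathered}
\end{equation}

\begin{proposition}\label{prop:C}
Condition~\eqref{C} holds in each of the following cases:
\begin{itemize}
\item[(a)] $\int_\R(1-\operatorname{Re}\psi(\ii\theta))^{-1}\D\theta<\infty$;
\item[(b)] $\Pi$ has a density $\pi$ such that $\pi(y)$ and $\pi(-y)$ are completely monotone on $(0,\infty)$ and $\liminf_{y\downarrow0}y(\pi(y)+\pi(-y))>1$.
\end{itemize}
\end{proposition}
The proof is in Appendix~\ref{app:prelim}.

\subsection{Examples}\label{sec:examples}
\subsubsection{Orey's condition}
Suppose that $\sigma^2+\int_{-\ep}^\ep y^2\Pi(\D y)\geq c\ep^{2-\beta}$ for some $c>0$, $\beta>1$ and all small $\ep$. Then $-\operatorname{Re}\psi(\ii\theta)\geq c|\theta|^\beta/3$ for large $|\theta|$, so case~(a) applies. No regular variation is involved here. Every process in $\mathcal D_\alpha$ with $\alpha>1$ satisfies this condition~\cite[\S5.1]{BI}.

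\subsubsection{Tempered stable and variance gamma processes}
Let $\pi(\pm y)=c_\pm y^{-1-\alpha_\pm}e^{-\lambda_\pm y}$ for $y>0$, with $c_\pm,\lambda_\pm>0$ and $\alpha_\pm\in[0,2)$. Then~\eqref{AC} always holds. Case~(b) applies if $\alpha_+\vee\alpha_->0$, and it applies to the variance gamma process ($\alpha_\pm=0$) if $c_++c_->1$.

\subsubsection{Generalized hyperbolic processes}
On each half-line the L\'evy density is $1/|y|$ times a mixture of decaying exponentials, and $\pi(y)\sim c/y^2$ at $0$ for some $c>0$, see~\cite{Raible}. So case~(b) applies. These processes are ub.v.\ and belong to $\mathcal D_1$, see~\cite[\S2.3]{BI}.

\section{Cutting out a block around the supremum}\label{sec:cut}
The aim of this section is the following form of~\eqref{eq:intro_ineq}.

\begin{theorem}\label{thm:ineq}
Let $X$ be any L\'evy process, and let $R',R''$ be copies of $R_h$ such that $X,R',R''$ are independent. Then for all $n\geq1$, $T,x>0$ and $\Gamma\in\F_{\tau_x}$,
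\[\p(\Gamma,\,G_T\leq x<\oX_T)\leq2\,\p(\Gamma,\,x<\oX_T\leq x+2R'+R'').\]
\end{theorem}

\subsection{Random walks}
Let $\xi_1,\ldots,\xi_N$ be i.i.d.\ elements of a measurable space, let $s$ be a real measurable function on that space, and put $S_i=s(\xi_1)+\dots+s(\xi_i)$ with $S_0=0$. Fix $1\leq m\leq N$. For $0\leq k\leq N-m$ define the block and the remainder at $k$ by
\[B_k=(\xi_{k+1},\ldots,\xi_{k+m}),\qquad B_k^\circ=(\xi_1,\ldots,\xi_k,\xi_{k+m+1},\ldots,\xi_N).\]

\begin{lemma}\label{lem:cut}
There is a random index $K\in\{0,\ldots,N-m\}$ such that
\begin{itemize}
\item[(a)] $(B_K,B_K^\circ)\eqd(B_0,B_0^\circ)$;
\item[(b)] $S_i\leq S_K\vee S_{K+m}$ for all $i\leq K$ and all $i\geq K+m$;
\item[(c)] the maximum $M^\circ$ of the walk generated by $B_K^\circ$ satisfies $S_K\leq M^\circ\leq S_K+|S_{K+m}-S_K|$.
\end{itemize}
\end{lemma}
\begin{proof}
Start with $(i,j)=(0,N-m)$. As long as $i<j$, increase $i$ by one if $S_{j+m}-S_i>0$, and decrease $j$ by one otherwise. Let $K$ be the final common value of $i$ and $j$. Each step discards the smaller of $S_i$ and $S_{j+m}$, so $S_i\vee S_{j+m}$ never decreases. This gives~(b).

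Put $U=S_{K+m}-S_K$. The walk generated by $B_K^\circ$ takes the values $S_i$ for $i\leq K$ and $S_i-U$ for $i\geq K+m$. By~(b) these are at most $S_K+U^+$ and $S_K+U^+-U$, respectively, which gives~(c).

To prove~(a), take a block $b$ of length $m$ whose $s$-values sum to $u$, and a sequence $b^\circ$ of length $N-m$ generating a walk $S^\circ$. Run the same procedure with the test $u+S^\circ_j-S^\circ_i>0$, and call the outcome $K^\circ(b,b^\circ)$. For each fixed $k$ we claim that
\[\{K=k\}=\{K^\circ(B_k,B_k^\circ)=k\}.\]
Indeed, for $(b,b^\circ)=(B_k,B^\circ_k)$ we have $S_{j+m}-S_i=u+S_j^\circ-S_i^\circ$ whenever $i\leq k\leq j$. So the two procedures make the same moves while $i\leq k\leq j$. Either this constraint holds to the end and both return $k$, or it fails for both at the same step and neither returns~$k$. Since $(B_k,B_k^\circ)\eqd(B_0,B_0^\circ)$ for fixed $k$, any bounded measurable $F$ satisfies
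\[\e F(B_K,B_K^\circ)=\sum_k\e\big[F(B_0,B_0^\circ);K^\circ(B_0,B_0^\circ)=k\big]=\e F(B_0,B_0^\circ).\qedhere\]
\end{proof}

\subsection{L\'evy processes}
We now cut out a block of duration $h$, which necessarily contains a grid point. The middle inequality below, taken on its own, follows from~\cite[Lem.~3]{BI}.

\begin{lemma}\label{lem:couple}
Let $T>0$ and $T^\circ=(T-h)^+$. The vector $(G_T,D_T,R_T)$ can be coupled with a pair $(M^\circ,R^\circ)\eqd(\oX_{T^\circ},R_{T^\circ})$ and a variable $R'\eqd R_h$ independent of this pair, in such a way that
\[G_T\geq M^\circ-2R',\qquad D_T\leq R',\qquad R_T\leq R^\circ+R'\qquad\text{a.s.}\]
\end{lemma}
\begin{proof}
For $T\leq h$ take $M^\circ=R^\circ=0$ and $R'=R_h$. Let $T>h$. For $m\geq1$ put $N=\lfloor mT/h\rfloor$ and $t_i=T-(N-i)h/m$ for $0\leq i\leq N$. Apply Lemma~\ref{lem:cut} to the increments $X_{t_i}-X_{t_{i-1}}$. Let $R'_m$ be the range of the walk generated by the block, and let $M^\circ_m,R^\circ_m$ be the maximum and the range of the walk generated by the remainder. By~(a), the vector $(M^\circ_m,R_m^\circ,R'_m)$ converges in law as $m\to\infty$ to a vector with the required distribution.

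One of $t_K,\ldots,t_{K+m}$ is of the form $T-jh$. Hence~(c) and~(b) give, respectively,
\[G_T-X_{t_0}\geq S_K-R'_m\geq M_m^\circ-2R'_m,\qquad \max_iX_{t_i}-G_T\leq R'_m.\]
Every increment of $S$ is an increment of the block walk plus an increment of the remainder walk, so $\max_iX_{t_i}-\min_iX_{t_i}\leq R_m^\circ+R'_m$. As $m\to\infty$ we have $X_{t_0}\to0$, $\max_iX_{t_i}\to\oX_T$ and $\min_iX_{t_i}\to\uX_T$ a.s. Thus any subsequential weak limit of $(G_T,D_T,R_T,M_m^\circ,R_m^\circ,R_m')$ is a coupling as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
For any $t>0$ the variable $\oX_t$ is at most $\oX_{(t-h)^+}$ plus an independent copy of $R_h$. This copy does not exceed $R''$ with probability at least $1/2$, and so $\p(\oX_{(t-h)^+}\leq w)\leq2\p(\oX_t\leq w+R'')$ for all $w\in\R$. Together with Lemma~\ref{lem:couple} this yields
\begin{equation}\label{eq:survival}
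\p(G_t\leq z)\leq2\,\p(\oX_t\leq z+2R'+R''),\qquad t>0,\ z\in\R.
\end{equation}
The events $\{\oX_T>x\}$ and $\{\tau_x<T\}$ coincide a.s. On the latter, $\oX_T-X_{\tau_x}$ is the supremum of the post-$\tau_x$ increment process for the horizon $t=T-\tau_x$. Since the grid is anchored at the right endpoint, $G_T-X_{\tau_x}$ is at least the grid maximum of this process for the same horizon. Now condition on $\F_{\tau_x}$ and apply~\eqref{eq:survival} with $z=x-X_{\tau_x}$.
\end{proof}

Lemma~\ref{lem:couple} also lets us discard large oscillations and large jumps.

\begin{lemma}\label{lem:trunc}
For all $T,b>0$,
\begin{gather}
\e(D_T\wedge1)\leq r_n,\qquad\p(D_T>b)\leq h\kappa(b),\label{eq:D1}\\
\e[D_T\wedge1;R_T>2b]\leq r_n\p(R_T>b)+h\kappa(b).\label{eq:D2}
\end{gather}
Moreover, there are constants $\ep_L\to0$ as $L\to\infty$ such that
\begin{equation}\label{eq:trunc}
|\e\Phi(X)-\e\Phi(X^L)|\leq\ep_Lr_n
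\end{equation}
for all $n$, all $T\leq1$ and all functionals $\Phi$ of the path on $[0,T]$ with $|\Phi|\leq D_T\wedge1$.
\end{lemma}
\begin{proof}
The bounds~\eqref{eq:D1} and~\eqref{eq:D2} follow from Lemma~\ref{lem:couple} and~\eqref{eq:pruitt}, because $R_T>2b$ forces $R^\circ>b$ or $R'>b$. The event $A$ that no jump is removed on $[0,T]$ is independent of $X^L$. Hence $\e\Phi(X^L)=\e[\Phi(X);A]/\p(A)$, and the left side of~\eqref{eq:trunc} is at most $(\p(A)^{-1}-1)r_n+\e[D_T\wedge1;A^c]$. As $A^c\subset\{R_T>L\}$, we may take $\ep_L=e^{\oPi(L)}-1+\p(R_1>L/2)+\kappa(L/2)$.
\end{proof}

\section{Mean of the discretization error}\label{sec:mean}
We next determine the size of the normalization $d_n$ in~\eqref{eq:ubv}. Let $\tau$ be the first time at which the supremum $M$ is reached, and put
\begin{gather*}
\ell_\pm(a)=\int_a^1\oPi_\pm(y)\,\D y,\qquad\ell=\ell_+\vee\ell_-,\\
I=\int_0^1\iint_{u,y>0}\e\big[(u+\uX_t)\wedge(y-\oX'_{1-t})\big]^+\,\Pi(\D u)\,\Pi(-\D y)\,\D t.
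\end{gather*}
Here and below $X'$ is an independent copy of $X$.

\begin{theorem}\label{thm:mean}\leavevmode
\begin{itemize}
\item[(i)] If $X$ is ub.v., then $\frac14\leq\liminf d_n/r_n\leq\limsup d_n/r_n\leq\frac12$. In particular, $nd_n\to\infty$.
\item[(ii)] If $X$ is ub.v.\ and $X\in\mathcal D_1$, then $d_n\sim\ell(a_{1/n})/(2n)$.
\item[(iii)] If $X$ is b.v.\ and $\e|X_1|<\infty$, then
\[n\e(M-M^\n)\to\tfrac12|\gamma'|\,\p(0<\tau<1)+\tfrac12I.\]
\end{itemize}
\end{theorem}

\subsection{Comments}
Part~(iii) is the conjecture in~\cite[\S4.1.2]{BI}, proved there for compound Poisson processes with drift. The existence of this limit, in the form~\eqref{eq:bvmean} below, was shown in~\cite[\S3]{DL} under the extra condition $\int_{-1}^1|y\log|y||\,\Pi(\D y)<\infty$.

If $X$ is ub.v.\ and $\e|X_1|<\infty$, then part~(i) and Lemma~\ref{lem:phi} show that the truncation in $d_n$ is immaterial. In that case $d_n$ can be computed from the marginals:
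\[d_n\sim\e(M-M^\n)=\int_0^1\frac{\e X_t^+}{t}\,\D t-\sum_{k=1}^n\frac{\e X^+_{k/n}}{k}.\]

Only part~(i) enters the proof of the main theorem. Parts~(ii) and~(iii) are proved in Appendix~\ref{app:mean}.

\subsection{Proofs}
When $\e|X_1|<\infty$ we put $\phi(t)=\e X_t^+/t$. Spitzer's identity, see e.g.~\cite[\S3]{DL}, states that
\begin{equation}\label{eq:spitzer}
\e\oX_T=\int_0^T\phi(t)\,\D t,\qquad\e G_{kh}=h\sum_{j=1}^k\phi(jh).
\end{equation}

\begin{lemma}\label{lem:phi}
Let $\e|X_1|<\infty$. Then $\phi$ is non-increasing and locally Lipschitz on $(0,\infty)$, and for $T$ a multiple of $h$,
\begin{equation}\label{eq:saw}
\e D_T=h\int_0^T\{nt\}\,|\phi'(t)|\,\D t.
\end{equation}
Furthermore, $\e(R_h-1)^+=\Oh(h)$, and hence $\e D_T=\e(D_T\wedge1)+\Oh(h)$ uniformly in $T$.
\end{lemma}
\begin{proof}
By exchangeability of increments, $\e[X_t\mid X_{t+s}]=tX_{t+s}/(t+s)$. Therefore
\begin{equation}\label{eq:phidiff}
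\phi(t)-\phi(t+s)=t^{-1}\e\big[X_t(\ind{X_t>0}-\ind{X_{t+s}>0})\big],
\end{equation}
and the variable under the expectation is non-negative. Jensen's inequality gives $\e X_{t+s}^+\geq\e X_t^+-s|\e X_1|$, so the left side of~\eqref{eq:phidiff} is at most $s(\phi(t)+|\e X_1|)/t$. Now~\eqref{eq:saw} follows from~\eqref{eq:spitzer} by Fubini's theorem on each grid interval.

The range $R_h$ exceeds the range $R_h^1$ of $X^1$ by at most the sum of the absolute values of the removed jumps, which has mean $\Oh(h)$. At the time when $R^1$ first passes $1$ it is at most~$2$. By the strong Markov property and~\eqref{eq:pruitt} for $X^1$ we get $\e(R_h^1-1)^+\leq\Oh(h)(1+\e R_1^1)$. The last claim follows from Lemma~\ref{lem:couple}.
\end{proof}

Combining this with~\eqref{eq:trunc}, we obtain for an arbitrary $X$ that
\begin{equation}\label{eq:reduce}
|\e(D_T\wedge1)-\e D_T^L|\leq\ep_Lr_n+C_Lh,\qquad T\leq1.
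\end{equation}
By~\eqref{eq:saw} we have $0\leq\e D_1^L-\e D^L_{T_n}\leq h\phi^L(T_n)$, where $T_n=\lfloor nT\rfloor/n$. Letting $n\to\infty$ and then $L\to\infty$, and using~\eqref{eq:rn}, we see that in the ub.v.\ case the horizon does not matter:
\begin{equation}\label{eq:horizon}
\e(D_{T_n}\wedge1)=d_n+\oh(r_n)\qquad\text{for every }T\in(0,1].
\end{equation}

For lower bounds we shift the grid at random and compare its maximum with a quantile. Dassios~\cite[Thm.~1]{Dassios} proved that for every L\'evy process and $0<\theta<t$,
\begin{equation}\label{eq:dassios}
\inf\Big\{z:\int_0^t\ind{X_s>z}\,\D s<\theta\Big\}\eqd\oX_{t-\theta}+\uX'_\theta.
\end{equation}

\begin{lemma}\label{lem:quantile}
Let $T$ be a multiple of $h$, and let $\Theta$ be uniform on $(0,h)$ and independent of $(X,X')$. Then $G_{T+\Theta}$ is stochastically smaller than $\oX_{T+h-\Theta}+\uX'_\Theta$.
\end{lemma}
\begin{proof}
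Let $A_z=\int_0^{T+h}\ind{X_s>z}\D s$. The grid of $G_{T+\Theta}$ consists of the points $\Theta+jh$ with $0\leq j\leq nT$. A union bound gives
\[\p(G_{T+\Theta}>z\mid X)\leq(A_z/h)\wedge1=\p(A_z>\Theta\mid X).\]
The function $z\mapsto A_z$ is non-increasing and right-continuous. So $A_z>\theta$ implies that the infimum in~\eqref{eq:dassios}, with $t=T+h$, exceeds $z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(i)]
Fix $L$ and consider $X^L$, omitting the superscript; $r_n$ still refers to the original process. By duality $\e\oX_h-\e|\uX_h|=h\e X_1$. By Lemma~\ref{lem:phi}, and because a jump is removed from $[0,h]$ with probability $\Oh(h)$, we have $\e R_h=r_n+\Oh(h)$. Thus both $\e\oX_h$ and $\e|\uX_h|$ equal $r_n/2+\Oh(h)$.

Since $\phi$ is non-increasing, \eqref{eq:spitzer} gives $\e D_1\leq\e\oX_h$. In the other direction, Lemma~\ref{lem:quantile} gives
\[\e G_1+\tfrac h2\e X_1=\e G_{1+\Theta}\leq\e\oX_1+h\phi(1)-\e|\uX_\Theta|.\]
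The function $t\mapsto\e|\uX_t|$ is concave, by~\eqref{eq:spitzer} and Lemma~\ref{lem:phi} for $-X$, so $\e|\uX_\Theta|\geq\frac12\e|\uX_h|$. Altogether,
\[r_n/4-\Oh(h)\leq\e D_1^L\leq r_n/2+\Oh(h).\]
It remains to use~\eqref{eq:reduce} and~\eqref{eq:rn}, and to let $L\to\infty$.
\end{proof}

Part~(i) and~\eqref{eq:reduce} yield a useful principle for ub.v.\ processes:
\begin{equation}\label{eq:principle}
\text{if }\e D_1^L\sim u_n\text{ for every }L\geq1,\text{ then }d_n\sim u_n.
\end{equation}

Finally, we record what is needed in the b.v.\ case. Write $X=Y^+-Y^-$, where $Y^\pm$ are independent subordinators with drifts $\gamma'\vee0$ and $\gamma'_-$, respectively.

\begin{lemma}\label{lem:bv}
If $X$ is b.v.\ and $\e|X_1|<\infty$, then $\e|\uX_t+Y_t^-|=\oh(t)$ as $t\downarrow0$, and for $T_n=\lfloor nT\rfloor/n$,
\begin{equation}\label{eq:bvmean}
n\e D_{T_n}\to\tfrac12\big(\e Y_1^+-\phi(T)\big).
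\end{equation}
\end{lemma}
\begin{proof}
Put $W_t=Y_t^+\wedge Y_t^-$. One of the subordinators, say $Y^+$, has no drift, so that $Y_t^+/t\to0$ in probability. By independence and Jensen's inequality, $\e W_t\leq t\e[(Y_t^+/t)\wedge\e Y_1^-]=\oh(t)$. The first claim follows from $0\leq\uX_t+Y_t^-\leq W_t$. Since $X_t^+=Y_t^+-W_t$, we also have $\phi(0+)=\e Y_1^+<\infty$. So $\phi'$ is integrable on $(0,T)$. As $\{nt\}$ converges to $1/2$ against integrable functions, \eqref{eq:bvmean} follows from~\eqref{eq:saw}.
\end{proof}

\section{Asymptotic probability of a missed exceedance}\label{sec:main}
We are now ready for the main result.

\begin{theorem}\label{thm:main}
Assume~\eqref{AC}. Then for almost every $x>0$ the limit
\[f_M(x)=\lim_{y\downarrow0}\p(x<M\leq x+y)/y\]
exists and is finite, and as $n\to\infty$,
\begin{align*}
\Delta_n(x)/d_n&\to f_M(x)&&\text{if $X$ is ub.v.},\\
2n\Delta_n(x)&\to\gamma'_-f_M(x)+\int_0^\infty\p(x<M\leq x+y)\,\Pi(-\D y)<\infty&&\text{if $X$ is b.v.}
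\end{align*}
If~\eqref{C} holds, then this is true for every $x>0$, the density $f_M$ is continuous on $(0,\infty)$, and the convergence is uniform on compact subsets of $(0,\infty)$.
\end{theorem}

For ub.v.\ processes this is a continuity correction in the sense of~\cite{BGK}, with the barrier shifted by $d_n$:
\[\p(M^\n\leq x)=\p(M\leq x+d_n)+\oh(d_n).\]
The theorem contains~\eqref{eq:BI}. Indeed, if $X\in\mathcal D_\alpha$ with $\alpha>1$, then~\eqref{C} holds by \S\ref{sec:examples}. Moreover, $\e D_1^L\sim va_{1/n}$ for every $L$ by~\cite[Cor.~4]{BI}, so that $d_n\sim va_{1/n}$ by~\eqref{eq:principle}. The case $\alpha=1$ reads as follows.

\begin{corollary}
If $X\in\mathcal D_1$ is ub.v.\ and satisfies~\eqref{AC}, then $2n\Delta_n(x)/\ell(a_{1/n})\to f_M(x)$ for almost every $x>0$, and for every $x>0$ under~\eqref{C}. In particular, for a generalized hyperbolic process with L\'evy density $\pi(y)\sim c/y^2$ at $0$,
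\[\frac{n}{\log n}\Delta_n(x)\to\frac c2f_M(x)\qquad\text{for every }x>0.\]
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:mean}(ii). In the special case, $\ell(a)\sim c\log(1/a)$, and $\log(1/a_{1/n})\sim\log n$ by regular variation.
\end{proof}

\subsection{Preparatory results}
The two cases of Theorem~\ref{thm:main} will be handled together. For a function $H$ on $(0,\infty)$ put
\[\|H\|=\sup_{y>0}\frac{|H(y)|}{y\wedge1},\qquad H'(0)=\lim_{y\downarrow0}\frac{H(y)}y.\]
When $\|H\|<\infty$ and $H'(0)$ exists, define
\begin{align*}
c_n&=d_n,&\Lambda H&=H'(0)&&\text{in the ub.v.\ case},\\
c_n&=h/2,&\Lambda H&=\gamma'_-H'(0)+\int_0^\infty H(y)\,\Pi(-\D y)&&\text{in the b.v.\ case}.
\end{align*}
By~\eqref{eq:rn} and Theorem~\ref{thm:mean}(i), in both cases
\begin{equation}\label{eq:norms}
r_n=\Oh(c_n)\qquad\text{and}\qquad|\Lambda H|\leq C\|H\|.
\end{equation}
For $T>0$ and a bounded integrable function $\chi$ on $(0,\infty)$ let
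\[J_n(T,\chi)=\int_0^\infty\chi(z)\,\p(G_T\leq z<\oX_T)\,\D z,\qquad H_{T,\chi}(y)=\int_0^\infty\chi(z)\,\p(z<\oX_T\leq z+y)\,\D z.\]
We first prove the theorem after averaging over the level. This needs no assumption on $X$.

\begin{proposition}\label{prop:weak}
For every L\'evy process, $T\in(0,1]$ and $\chi\in C_c^\infty(0,\infty)$ we have
\[J_n(T,\chi)/c_n\to\Lambda H_{T,\chi}.\]
\end{proposition}
\begin{proof}
Extend $\chi$ by zero and put $\Psi(w)=\int_{-\infty}^w\chi(z)\D z$. We omit $\chi$ from the notation, so that
\[J_n(T)=\e[\Psi(\oX_T)-\Psi(G_T)],\qquad H_T(y)=\e[\Psi(\oX_T)-\Psi(\oX_T-y)],\qquad H_T'(0)=\e\chi(\oX_T).\]
As before, $T_n=\lfloor nT\rfloor/n$.

{\it Step 1: shifting the grid.} We show that
\begin{equation}\label{eq:shift}
J_n(T_n+\theta)=J_n(T_n)+\oh(h)\qquad\text{uniformly in }\theta\in[0,h).
\end{equation}
Let $\widetilde M$ and $\widetilde G$ be the supremum and the grid maximum of $(X_{\theta+t}-X_\theta)_{t\leq T_n}$. Then
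\[G_{T_n+\theta}=X_\theta+\widetilde G,\qquad\oX_{T_n+\theta}=\oX_\theta\vee(X_\theta+\widetilde M).\]
Choose $b>0$ with $\Psi=0$ on $(-\infty,b]$. Then
\[|\Psi(\oX_{T_n+\theta})-\Psi(X_\theta+\widetilde M)|\leq C\big((\oX_\theta-X_\theta)\wedge1\big)\ind{\oX_\theta>b}.\]
By the strong Markov property at $\tau_b$, the right side has mean at most $Ch\kappa(b)r_n=\oh(h)$. Hence, with $\Psi_\theta(w)=\e\Psi(w+X_\theta)-\Psi(w)$,
\[J_n(T_n+\theta)=J_n(T_n)+\e[\Psi_\theta(\oX_{T_n})-\Psi_\theta(G_{T_n})]+\oh(h).\]
By Dynkin's formula $\Psi_\theta$ and $\Psi_\theta'$ are bounded by $Ch$. So the middle term is $\Oh(hr_n)$ by~\eqref{eq:D1}, and~\eqref{eq:shift} follows.

{\it Step 2: the ub.v.\ case.} Fix $\delta\in(0,T)$ and $\eta\in(0,1)$, and put $\delta_n=\lfloor n\delta\rfloor/n$. Apply Lemma~\ref{lem:cut} with $N=nT_n$ and $m=n\delta_n$ to the pieces of path $\xi_i=(X_{(i-1)h+t}-X_{(i-1)h})_{t\leq h}$, where $s(\xi_i)$ is the terminal value. Concatenating the pieces of the block and those of the remainder gives two independent copies of $X$, with horizons $\delta_n$ and $T_n-\delta_n$. Let $D^*$ and $R^*$ be the discretization error and the range of the first copy, and $G^\circ$ the grid maximum of the second. Write $D=D_{T_n}$ and $G=G_{T_n}$.

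By Lemma~\ref{lem:cut}(b) the grid maximum $G$ is attained in the block, so $D\geq D^*$. By~\eqref{eq:horizon}, applied to both horizons,
\begin{equation}\label{eq:DD}
\e|(D\wedge1)-(D^*\wedge1)|=\oh(r_n),\qquad\e(D^*\wedge1)=d_n+\oh(r_n).
\end{equation}
By parts~(b) and~(c), both $G$ and $G^\circ$ lie in $[S_K,S_K+R^*]$, so $|G-G^\circ|\leq R^*$. We now use the two bounds
\begin{align*}
|\Psi(G+D)-\Psi(G)-(D\wedge1)\chi(G)|&\leq C\eta(D\wedge1)+C\ind{D>\eta},\\
(D^*\wedge1)|\chi(G)-\chi(G^\circ)|&\leq C(D^*\wedge1)\big(\eta+\ind{R^*>2\eta}\big),
\end{align*}
where $C$ depends only on $\chi$. Taking expectations, and using~\eqref{eq:D1}, \eqref{eq:D2}, \eqref{eq:DD}, $h=\oh(r_n)$ and the independence of $D^*$ and $G^\circ$, we get
\[|J_n(T_n)-d_n\e\chi(G^\circ)|\leq Cr_n\big(\eta+\p(R_\delta>\eta)\big)+\oh(r_n).\]
Here $\e\chi(G^\circ)\to\e\chi(\oX_{T-\delta})$ and $r_n=\Oh(d_n)$. Divide by $d_n$ and let $n\to\infty$, then $\delta\downarrow0$, then $\eta\downarrow0$. Together with~\eqref{eq:shift} this gives $J_n(T)/d_n\to\e\chi(\oX_T)$.

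{\it Step 3: the b.v.\ case.} Now $\Lambda H_T=\e g(\oX_T)$ for the bounded continuous function
\[g(w)=\gamma'_-\chi(w)+\int_0^\infty\big(\Psi(w)-\Psi(w-y)\big)\Pi(-\D y).\]
The same quantity computed for $X^L$ converges to $\Lambda H_T$ as $L\to\infty$. By~\eqref{eq:trunc} and $r_n=\Oh(h)$ we may therefore assume that $X$ has bounded jumps.

Let $Q=\oX_{T_n+h-\Theta}+\uX'_\Theta$, as in Lemma~\ref{lem:quantile}. By~\eqref{eq:spitzer} and Lemma~\ref{lem:bv},
\[\e Q-\e G_{T_n+\Theta}=\e D_{T_n}+\tfrac h2\big(\phi(T)-\e Y_1^--\e X_1\big)+\oh(h)=\oh(h).\]
The two variables are stochastically ordered and $\Psi$ is Lipschitz, so that
\[\e\Psi(G_{T_n+\Theta})=\e\Psi(Q)+\oh(h).\]
Next, Lemma~\ref{lem:bv} and Dynkin's formula for $Y^-$ give, uniformly in $w$,
\[\e\Psi(w+\uX_\theta)=\e\Psi(w-Y_\theta^-)+\oh(\theta)=\Psi(w)-\theta g(w)+\oh(\theta)\qquad\text{as }\theta\downarrow0.\]
Since $h-\Theta\eqd\Theta$, it follows that
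\[\e\Psi(Q)=\e\Psi(\oX_{T_n+\Theta})-\tfrac h2\e g(\oX_T)+\oh(h).\]
Hence $\e J_n(T_n+\Theta)=\frac h2\Lambda H_T+\oh(h)$, and~\eqref{eq:shift} completes the proof.
\end{proof}

\subsection{Proofs}
For a level $x>0$ and an event $\Gamma$ put
\[\Delta_n(x;\Gamma)=\p(\Gamma,\,M^\n\leq x<M),\qquad H_\Gamma(y)=\p(\Gamma,\,x<M\leq x+y).\]
Since $\e[(2R'+R'')\wedge1]\leq3r_n$, Theorem~\ref{thm:ineq} gives
\begin{equation}\label{eq:dom}
\Delta_n(x;\Gamma)\leq6r_n\|H_\Gamma\|\quad\text{for }\Gamma\in\F_{\tau_x},\qquad|J_n(T,\chi)|\leq6r_n\|H_{T,|\chi|}\|.
\end{equation}
Call $\Gamma$ \emph{smooth} at level $x$ if, for some $s\in(0,1)$, we have $\Gamma\in\F_s$ and $\Gamma\subset\{\oX_s\leq x\}$, and the measure $\p(\Gamma,x-X_s\in\D z)$ has a bounded density $\chi$. Such an event belongs to $\F_{\tau_x}$, because $\tau_x\geq s$ on it. The Markov property at $s$ shows that
\begin{equation}\label{eq:markov}
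\Delta_n(x;\Gamma)=J_n(1-s,\chi),\qquad H_\Gamma=H_{1-s,\chi}.
\end{equation}
So on a smooth event the process itself averages over the level, and the next lemma applies.

\begin{lemma}\label{lem:bounded}
Assume~\eqref{AC}. Let $T\in(0,1]$, $k>0$ and $\mathcal B_k=\{\chi\in L^1(0,\infty):|\chi|\leq k\}$. For $\chi\in\mathcal B_k$ we have $\|H_{T,\chi}\|<\infty$, the limit $H_{T,\chi}'(0)$ exists, and $J_n(T,\chi)/c_n\to\Lambda H_{T,\chi}$. Both limits are uniform on $L^1$-compact subsets of $\mathcal B_k$.
\end{lemma}
\begin{proof}
Let $f$ be the density of $\oX_T$ on $(0,\infty)$, so that $H_{T,\chi}(y)=\int_0^y\int_0^\infty\chi(z)f(z+w)\,\D z\,\D w$. For $\chi_1,\chi_2\in\mathcal B_k$ and any $j\geq1$, considering $y\leq1$ and $y>1$ separately gives
\[\|H_{T,|\chi_1-\chi_2|}\|\leq j\|\chi_1-\chi_2\|_{L^1}+2k\int f(z)\ind{f(z)>j}\,\D z.\]
The last term vanishes as $j\to\infty$. By~\eqref{eq:dom} and~\eqref{eq:norms}, the maps $\chi\mapsto H_{T,\chi}(y)/y$ for $y\leq1$, and $\chi\mapsto J_n(T,\chi)/c_n$ for large $n$, are therefore uniformly equicontinuous on $\mathcal B_k$ in the $L^1$ norm. They converge, as $y\downarrow0$ and $n\to\infty$, on the dense subset $\mathcal B_k\cap C_c^\infty(0,\infty)$. Hence they converge on $\mathcal B_k$, uniformly on compact subsets. The map $\chi\mapsto\Lambda H_{T,\chi}$ is continuous by~\eqref{eq:norms}, so Proposition~\ref{prop:weak} identifies the second limit.
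\end{proof}

It remains to show that smooth events exhaust the probability space in the sense of the norm $\|\cdot\|$. This statement does not involve the grid.

\begin{lemma}\label{lem:approx}\leavevmode
\begin{itemize}
\item[(a)] Assume~\eqref{AC}. For almost every $x>0$ and every $\ep>0$ there is an event $\Gamma$, smooth at level $x$, with $\|H_{\Gamma^c}\|\leq\ep$.
\item[(b)] Assume~\eqref{C}, and let $0<x_0<x_1$ and $\ep>0$. There are $s\in(0,t_0)$ and $B\in\F_s$ such that for all $x\in[x_0,x_1]$ the events $B$ and $B^c\cap\{\oX_{t_0}\leq x\}$ are smooth at level $x$, with times $s$ and $t_0$, and their union $\Gamma$ satisfies $\|H_{\Gamma^c}\|\leq\ep$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Take $s_j\downarrow0$ in $(0,1)$, and numbers $k_j$ so large that the events $B_j=\{p_{s_j}(X_{s_j})\leq k_j\}$ satisfy $\p(B_j)\to1$. Then $\Gamma_j=B_j\cap\{\oX_{s_j}\leq x\}$ is smooth at level $x$. Define measures on $(0,\infty)$, not depending on $x$, by
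\[\nu_j(\D z)=\p\big(M\in\D z,\ B_j^c\cup\{M\leq\oX_{s_j}+\sqrt{s_j}\}\big).\]
Their total masses tend to $0$, because $\oX_{s_j}\to0$ a.s. If $\oX_{s_j}>x$ and $M\leq x+y$ with $y\leq\sqrt{s_j}$, then $M\leq\oX_{s_j}+\sqrt{s_j}$. Using~\eqref{eq:pruitt} for larger $y$, we obtain
\[H_{\Gamma_j^c}(y)\leq\nu_j(x,x+y]+s_j\kappa(x)\ind{y>\sqrt{s_j}}.\]
With the maximal function $\nu_j^*(x)=\sup_{y>0}\nu_j(x,x+y]/y$, this gives
\[\|H_{\Gamma_j^c}\|\leq\nu_j^*(x)+\nu_j(0,\infty)+\sqrt{s_j}\,\kappa(x).\]
By the Hardy--Littlewood inequality the set $\{\nu_j^*>\ep\}$ has Lebesgue measure at most $C\nu_j(0,\infty)/\ep$. So $\nu_j^*\to0$ in measure, and almost everywhere along a subsequence.

(b) Let $B=\{R_s\leq\eta,\ p_s(X_s)\leq k\}$ with $\eta<x_0/2$ and $s<t_0$. Both events in the statement are smooth, with densities bounded by $k$ and $\sup p_{t_0}$, respectively, and $\Gamma^c=B^c\cap\{\oX_{t_0}>x\}$. On $\Gamma^c\cap\{M\leq x+y\}$ the independent event $\{t_0<\ee<1\}$ implies $x<\oX_\ee\leq x+y$. Thus
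\[\p(t_0<\ee<1)\,H_{\Gamma^c}(y)\leq\p(B^c,\,x<\oX_\ee\leq x+y).\]
For $y\geq1$ we bound the right side by $\p(B^c)$. For $y<1$, let $g$ be the continuous density of $\oX_\ee$. By the Markov property at $s$ on $B\cap\{\ee>s\}$, the right side is at most
\[\int_x^{x+y}\Big(g(w)-e^{-s}\e[g(w-X_s);B]\Big)\D w\leq y\big(\omega(\eta)+(s+\p(B^c))\,\overline g\big).\]
Here $\omega$ and $\overline g$ are the modulus of continuity and the maximum of $g$ on $[x_0/2,x_1+x_0+1]$. Now choose $\eta$ small, then $s$ small, then $k$ large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $H(y)=\p(x<M\leq x+y)$. We must show that $H'(0)$ exists, that $\|H\|<\infty$, and that $\Delta_n(x)/c_n\to\Lambda H$. Let $x$ and $\Gamma$ be as in either part of Lemma~\ref{lem:approx}, so that $\Gamma$ is a disjoint union of at most two smooth events. By~\eqref{eq:markov} and Lemma~\ref{lem:bounded}, $\|H_\Gamma\|<\infty$, the limit $H_\Gamma'(0)$ exists, and $\Delta_n(x;\Gamma)/c_n\to\Lambda H_\Gamma$.

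Since $\|H-H_\Gamma\|\leq\ep$, we have $\|H\|<\infty$, and the upper and lower limits of $H(y)/y$ at $0$ differ by at most $\ep$. As $\ep$ is arbitrary, $f_M(x)=H'(0)$ exists. By~\eqref{eq:norms} and~\eqref{eq:dom}, for large $n$,
\[|\Lambda H-\Lambda H_\Gamma|\leq C\ep,\qquad0\leq\Delta_n(x)-\Delta_n(x;\Gamma)=\Delta_n(x;\Gamma^c)\leq6\ep r_n\leq C\ep c_n,\]
where $C$ does not depend on $x$ or $\ep$. Hence $\Delta_n(x)/c_n\to\Lambda H$.

Under~\eqref{C} this applies to every $x\in[x_0,x_1]$. The densities $\chi$ of the two smooth events in Lemma~\ref{lem:approx}(b) have a bound independent of $x$. They depend continuously on $x$ in $L^1$, because translations are continuous in $L^1$ and $\oX_{t_0}$ has no atoms in $(0,\infty)$. So they range over compact sets, and the limits in Lemma~\ref{lem:bounded} are uniform in $x$. The bounds above then show that $\Delta_n(x)/c_n$ and $H(y)/y$ converge uniformly on $[x_0,x_1]$. As $H(y)/y$ is continuous in $x$, so is $f_M$.
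\end{proof}

\subsection{Further comments}
Assumption~\eqref{AC} cannot be dropped, even if $M$ has a smooth density near $x$ and~\eqref{eq:zoom} holds. Let $X_t=t-N_t$, where $N$ is a unit rate Poisson process with first jump at time $E$. Then $M=E\wedge1$, and for $x\in(0,1)$,
\[n\Delta_n(x)=n\p\big(x<E\leq(\lfloor nx\rfloor+1)/n\big)=e^{-x}(1-\{nx\})+\oh(1).\]
This has no limit at any $x\in(0,1)$. What remains true for all L\'evy processes is the averaged statement, Proposition~\ref{prop:weak} with $T=1$. Under~\eqref{AC} alone we have not identified the exceptional null set of levels.

\appendix
\section{Remaining proofs}\label{app}
\subsection{Proofs for Section~\ref{sec:prelim}}\label{app:prelim}
\begin{proof}[Proof of Proposition~\ref{prop:C}]
(a) We have $|e^{t\psi(\ii\theta)}|\leq C_t(1-\operatorname{Re}\psi(\ii\theta))^{-1}$, so $X_t$ has a bounded density for each $t>0$. Also $|1-\psi(\ii\theta)|^{-1}$ is integrable. In this case the $1$-resolvent has a continuous density $u$, and the hitting time $\sigma_y$ of the point $y$ satisfies $\e e^{-\sigma_y}=u(y)/u(0)$, see~\cite[\S II.5]{Bertoin}. Thus $\sigma_y\to0$ in probability as $y\to0$, and for any fixed $b>0$,
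\[q(y):=\p(\sigma_y<\ee,\ \oX_{\sigma_y}\leq b)\to1\qquad\text{as }y\to0.\]
We restart the process at a hitting time, a device also used in the proof of~\cite[Thm.~3]{BI}. For $|y|<b$ and Borel $A\subset(2b,\infty)$, the strong Markov property gives $\p(\oX_\ee\in A+y)\geq q(y)\p(\oX_\ee\in A)$. So the functions $g_\ep(w)=\ep^{-1}\p(w<\oX_\ee\leq w+\ep)$ satisfy
\[q(y)g_\ep(w)\leq g_\ep(w+y)\leq g_\ep(w)/q(-y)\]
for $w>3b$ and small $|y|$. Since $\int g_\ep\leq1$, integrating the first inequality over small $y$ shows that the $g_\ep$ are uniformly bounded on $(3b,\infty)$. The two inequalities then show that they are equicontinuous there. By the Arzel\`a--Ascoli theorem they converge locally uniformly along a sequence $\ep\downarrow0$, and the limit is a continuous density of $\oX_\ee$ on $(3b,\infty)$. Finally, $b$ was arbitrary.

(b) The measure $\Pi$ is infinite and absolutely continuous, so~\eqref{AC} holds. For some $c>1$ and $y_0>0$,
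\[-\operatorname{Re}\psi(\ii\theta)\geq c\int_0^{y_0}\frac{1-\cos\theta y}{y}\,\D y=c\log|\theta|+\Oh(1)\qquad\text{as }|\theta|\to\infty.\]
Hence $p_{t_0}$ is bounded for $t_0\in(1/c,1)$. By a theorem of Rogers~\cite{Rogers}, see also~\cite[Cor.~2.1]{Kwa}, complete monotonicity of the L\'evy density on both half-lines implies that $x\mapsto\p(\oX_\ee>x)$ is completely monotone on $(0,\infty)$. In particular, it is continuously differentiable.
\end{proof}

\subsection{Proofs for Section~\ref{sec:mean}}\label{app:mean}
Both proofs use the fact that $(X_{(1-t)-}-X_1)_{t\leq1}$ has the law of $(-X_t)_{t\leq1}$. Consequently, $D_1$ has the same law for $X$ and for $-X$.

\begin{proof}[Proof of Theorem~\ref{thm:mean}(ii)]
Here $\sigma=0$, so $\ell(0+)=\infty$. Removing big jumps changes $\ell$ by $\Oh(1)$ and preserves~\eqref{eq:zoom}. By~\eqref{eq:principle} it suffices to prove $\e D_1\sim h\ell(a_h)/2$ when $X$ has bounded jumps. Changing the sign of $X$ if necessary, we assume that $\widehat X$ is a Cauchy process or a positive drift. We replace $a_t$ by an asymptotically equivalent increasing $C^1$ function with $ta_t'/a_t\to1$, see~\cite[Thm.~1.8.2]{BGT}, and in the drift case we rescale it so that $\widehat X_1=1$. By~\eqref{eq:ell} below, these changes do not affect the claim.

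{\it Step 1: the function $\ell$.} Put $\mu(a)=\gamma-\int_{a<|y|<1}y\,\Pi(\D y)$ and $V(a)=\int_{|y|\leq a}y^2\,\Pi(\D y)$. By the convergence criterion for infinitely divisible laws~\cite[Thm.~15.14]{Kallenberg}, as $t\downarrow0$,
\begin{equation}\label{eq:triplet}
t\oPi_\pm(ua_t)\to c/u\quad(u>0),\qquad tV(a_t)/a_t^2\to2c,\qquad t\mu(a_t)/a_t\to\widehat\gamma.
\end{equation}
Here $c>0$ in the Cauchy case, while $c=0$ and $\widehat\gamma=1$ in the drift case. Thus, for fixed $u>0$, the quantities
\begin{equation}\label{eq:small}
a_t\oPi(a_t),\qquad\mu(a_t)^-,\qquad\sqrt{V(a_t)/t},\qquad\ell_\pm(ua_t)-\ell_\pm(a_t)
\end{equation}
are $\Oh(a_t/t)$ in the Cauchy case and $\oh(a_t/t)$ in the drift case.

In the Cauchy case $\oPi_+\sim\oPi_-$, so $\ell_+\sim\ell_-$. Also $\ell_-(a_t)\geq(c\log u+\oh(1))a_t/t$ for every $u>1$, so $a_t/t=\oh(\ell_-(a_t))$. In the drift case, integration by parts in $\mu$ gives
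\[\ell_-(a_t)-\ell_+(a_t)=(1+\oh(1))a_t/t+\Oh(1),\]
so $\ell_+\leq\ell_-+\Oh(1)$ and $a_t/t=\Oh(\ell_-(a_t))$. In both cases, therefore, the quantities~\eqref{eq:small} are $\oh(\ell(a_t))$, and
\begin{equation}\label{eq:ell}
\ell(ua_t)\sim\ell_-(ua_t)\sim\ell(a_t)\qquad\text{for every }u>0.
\end{equation}
In particular, $t\mapsto\ell(a_t)$ is slowly varying.

{\it Step 2: an upper bound on $\phi$.} Split $X_t$ into $t\mu(a_t)$, the compensated jumps of size at most $a_t$, and the larger jumps. Bounding the negative part of each term gives
\begin{equation}\label{eq:phiupper}
\begin{split}
\phi(t)=\e X_1+\e X_t^-/t&\leq\mu(a_t)^-+\sqrt{V(a_t)/t}+a_t\oPi_-(a_t)+\ell_-(a_t)+\Oh(1)\\
&=(1+\oh(1))\,\ell(a_t).
\end{split}
\end{equation}

{\it Step 3: a lower bound on $|\phi'|$.} For $y>0$ we have $\liminf_{s\downarrow0}\p(\pm X_s>y)/s\geq\oPi_\pm(y)$. Divide~\eqref{eq:phidiff} by $s$, condition on $X_t$ and apply Fatou's lemma. For almost every $t$ this gives
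\[t|\phi'(t)|\geq\e\big[X_t\oPi_-(X_t);X_t>0\big]+\e\big[|X_t|\oPi_+(|X_t|);X_t<0\big].\]
Fix $\ep\in(0,1/3)$ and put $b_t=(1+\ep)a_t$. The right side is at least $(1-\oh(1))a_t\oPi_-(b_t)$. In the drift case this holds because $X_t/a_t\to1$ in probability. In the Cauchy case the first limit in~\eqref{eq:triplet} is locally uniform in $u$ and $\widehat X_1\neq0$ a.s., so the right side is even at least $(c-\oh(1))a_t/t$. Since $b_t'\sim(1+\ep)a_t/t$, there is $t_\ep\in(0,1)$ such that
\[|\phi'(t)|\geq(1-2\ep)w(t)\quad\text{for a.e.\ }t\leq t_\ep,\qquad\text{where }w(t)=b_t'\,\oPi_-(b_t).\]

{\it Step 4: averaging the fractional part.} The function $b'$ is slowly varying and $\oPi_-$ is monotone. Decreasing $t_\ep$, we may assume that $w(t)\geq(1-\ep)w(u)$ whenever $t\leq u\leq(3t)\wedge t_\ep$. Then for $j\geq1$ with $(j+2)h\leq t_\ep$,
\[\int_{jh}^{(j+1)h}\{nt\}w(t)\,\D t\geq\frac{1-\ep}2\int_{(j+1)h}^{(j+2)h}w(u)\,\D u,\]
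and the same holds with $1-\{nt\}$ in place of $\{nt\}$. The integrals on the right sum to $\ell_-(b_{2h})+\Oh(1)$, which is equivalent to $\ell(a_h)$ by~\eqref{eq:ell}. As $\ep$ is arbitrary, each of
\[\int_h^1\{nt\}|\phi'(t)|\,\D t\qquad\text{and}\qquad\int_h^1(1-\{nt\})|\phi'(t)|\,\D t\]
is at least $(\frac12-\oh(1))\ell(a_h)$. Their sum is $\phi(h)-\phi(1)$. So by~\eqref{eq:phiupper} both are equivalent to $\ell(a_h)/2$, and $\phi(h)\sim\ell(a_h)$. Finally,
\[0\leq\int_0^h\{nt\}|\phi'(t)|\,\D t=\frac1h\int_0^h\phi(t)\,\D t-\phi(h)=\oh(\ell(a_h))\]
by~\eqref{eq:phiupper} and Karamata's theorem. The claim now follows from~\eqref{eq:saw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}(iii)]
The integral $I$ is unchanged when $X$ is replaced by $-X$. If $\gamma'\neq0$, then the time of the supremum is a.s.\ unique, so by time reversal $\p(0<\tau<1)$ is unchanged too. We may thus assume $\gamma'\leq0$. In view of~\eqref{eq:bvmean} we must show that
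\[\e Y_1^+-\phi(1)=\gamma'_-\p(0<\tau<1)+I.\]

Let $M'=\oX'_1$. Then $\oX_{1+s}\eqd X_s+M'+(\oX_s-X_s-M')^+$, and $\oX_s-X_s\eqd|\uX_s|$. By~\eqref{eq:spitzer} and Lemma~\ref{lem:bv}, as $s\downarrow0$,
\[\int_1^{1+s}\phi(t)\,\D t=s\e X_1+\e(Y_s^--M')^++\oh(s)=s\e Y_1^+-\e(Y_s^-\wedge M')+\oh(s).\]
For $w>0$ the ratio $\e(Y_s^-\wedge w)/s$ is at most $\e Y_1^-$ and converges to $\gamma'_-+\int_0^\infty(y\wedge w)\Pi(-\D y)$. Hence
\begin{equation}\label{eq:last}
\e Y_1^+-\phi(1)=\gamma'_-\p(M>0)+\int_0^\infty\e(y\wedge M)\,\Pi(-\D y).
\end{equation}
If $\gamma'<0$, then $X$ enters $(-\infty,0)$ immediately, so $\p(\tau=1)\leq\p(\uX_1=0)=0$. In that case $\p(M>0)=\p(0<\tau<1)$.

Since $Y^+$ has no drift, $\oX$ increases only by jumps. The quantity $y\wedge M$ is the length of the set of levels in $[0,M)$ which are at least $M-y$. Sorting these levels according to the jump by which they are crossed, we find
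\[y\wedge M=\sum_{t\leq1}\Big[\big(\Delta X_t-(\oX_{t-}-X_{t-})\big)\wedge\Big(y-\sup_{u\in[t,1]}(X_u-X_t)\Big)\Big]^+,\]
where $\Delta X_t=X_t-X_{t-}$. By the Mecke formula for the Poisson process of jumps and $\oX_t-X_t\eqd-\uX_t$, the integral in~\eqref{eq:last} equals $I$.
\end{proof}

\end{document}
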